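\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,mathtools,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\DG}{\mathtt{DensestGreedy}}
\newcommand{\EFone}{\mathsf{EF1}}
\newcommand{\EFtwo}{\mathsf{EF2}}
\newcommand{\EFk}{\mathsf{EFk}}

\title{\bfseries A Short Proof of Greedy Fairness under Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods, each with a size and a value, that are to be divided among agents who share an additive valuation but have different budgets. Barman, Khan, Shyam, and Sreenivas (2023) proved that a natural greedy algorithm, in which the poorest agent repeatedly takes the densest good that fits, returns an allocation that is envy-free up to two goods ($\EFtwo$). Their analysis tracks the amount of envy between fractional prefixes of two bundles.

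We give a self-contained proof of this theorem in about a page. It compares two bundles above a density threshold and then averages over the threshold. No fractional goods or envy counts are needed, and ties may be broken arbitrarily. The three known $\EFone$ special cases follow from the same argument in a few lines each, and the proof applies unchanged to agent-specific sizes.
\end{abstract}

\section{Introduction}
Indivisible goods cannot always be divided without envy. Work in discrete fair division therefore relies on relaxations, notably envy-freeness up to $k$ goods ($\EFk$), which tolerates envy that vanishes once $k$ goods are deleted from the envied bundle. When every bundle is feasible, $k=1$ is achievable \cite{LMMS04,Bud11}.

Wu, Li, and Gan \cite{WLG21} introduced a model in which goods have sizes and agents have budgets. Here, the goods that remain unassigned go to a \emph{charity}. An agent compares her bundle with those subsets of another bundle, or of the charity, that she can afford. For identical additive valuations, Gan, Li, and Wu \cite{GLW21} considered the greedy rule that lets the poorest agent take the densest good that fits, and observed that it can violate $\EFone$. Barman, Khan, Shyam, and Sreenivas \cite{BKSS23a} then proved that this rule, which they call $\DG$, always achieves $\EFtwo$.

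To our knowledge, theirs is the only earlier proof of this guarantee. It first perturbs the instance to make the densities distinct. It then introduces fractional goods, two kinds of prefix subsets, and an envy-count function, and it locates the decisive prefix by a discrete intermediate value argument. In all, it takes two propositions, five lemmas, and a claim. The present note dispenses with this machinery. \\

\noindent{\bf Our Results and Techniques.}
We reprove the theorem of \cite{BKSS23a} in full (Theorem~\ref{thm:main}), using two short lemmas and no outside results.

Call a good \emph{blocked} for an agent if it does not fit alongside those of her goods that are at least as dense. Let $F$ be a set that she might envy, and let $f$ be its densest blocked good. Above any density threshold exceeding that of $f$, the budget is no obstacle. Hence, above every such threshold, her bundle is worth as much as $F$ up to one good. Our one new step is to average these comparisons. The average is a single inequality involving both values and sizes, and the fact that $f$ is blocked bounds the size terms by the value of $f$. This accounts for the second good.

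The argument also yields the other guarantees of \cite{BKSS23a}, which are proved separately there: $\EFone$ when densities, sizes, or values are all equal (Theorem~\ref{thm:special}), and $\EFtwo$ for agent-specific sizes (Appendix~\ref{app:sizes}). \\

\noindent{\bf Origins of the Ingredients.}
The blocking condition appears in both \cite{BKSS23a} and \cite{GLW21}. In particular, Lemma~4.7 of \cite{GLW21} obtains $\EFone$ when \emph{every} good of $F$ is blocked. Our Lemma~\ref{lem:greedy} plays the role of Propositions~1 and~2 of \cite{BKSS23a}. Looking at the last good received by a bundle is the standard device of list scheduling \cite{Gra66}. The surplus function used below is the one in the dual of the fractional knapsack problem \cite{Dan57}. Integrals have also been used, in a different way, to analyze weighted picking sequences without budgets \cite{WZZ23}. \\

\noindent{\bf Additional Related Work.}
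Elkind, Igarashi, and Teh \cite{EIT24} carried the envy-count analysis over to chores. For agent-specific sizes and values, Barman et al.~\cite{BKSS23b} obtained a guarantee stronger than $\EFone$ in pseudo-polynomial time. Recently, Hu, Mei, and Zhang \cite{HMZ26} computed $\EFone$ allocations under budget constraints in polynomial time, and Lim and Teh \cite{LT26} extended this to agent-specific sizes. These two results are stronger as statements about what can be computed, but they concern different algorithms and do not imply Theorem~\ref{thm:main}. Their algorithms repeatedly replace bundles with the help of a knapsack approximation scheme, and require a separate argument to bound the number of replacements.

\section{Notation and Preliminaries}
An instance consists of goods $[m]$ and agents $[n]$. Good $g$ has a rational value $v(g)\ge 0$, a rational size $s(g)>0$, and \emph{density} $\rho(g)\coloneqq v(g)/s(g)$. Agent $a$ has a rational budget $B_a\ge 0$. Values and sizes extend additively to sets, and we write $S+g$ and $S-g$ for $S\cup\{g\}$ and $S\setminus\{g\}$. Densities need not be distinct.

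An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of disjoint sets of goods with $s(A_a)\le B_a$ for all $a$. The \emph{charity} is the set of goods that lie in none of them.

\begin{definition}[$\EFk$]
An allocation is $\EFk$ if the following holds for every agent $a$ and every set $F$ with $s(F)\le B_a$ that is contained in another agent's bundle or in the charity: there is a set $R\subseteq F$ with $|R|\le k$ and $v(A_a)\ge v(F\setminus R)$.
\end{definition}

Since values are nonnegative, removing at most $k$ goods is equivalent to removing exactly $k$ goods from sets with $|F|\ge k$, which is the formulation in \cite{BKSS23a}.

\section{The Density Greedy Algorithm}
This section analyzes Algorithm~\ref{alg:greedy} and proves the following result.

\begin{theorem}[\cite{BKSS23a}]\label{thm:main}
On every instance, and however ties are broken, Algorithm~\ref{alg:greedy} ($\DG$) returns an $\EFtwo$ allocation in polynomial time.
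\end{theorem}

\begin{algorithm}[ht]
\caption{$\DG$}\label{alg:greedy}
\begin{algorithmic}[1]
\STATE Start with all bundles $A_a$ empty, all agents active, and all goods unallocated.
\WHILE{some agent is active and some good is unallocated}
\STATE Choose an active agent $a$ with the smallest $v(A_a)$.
\IF{some unallocated good $g$ satisfies $s(A_a+g)\le B_a$}
\STATE Add a densest such good to $A_a$.
\ELSE
\STATE Make $a$ inactive.
\ENDIF
\ENDWHILE
\RETURN $(A_1,\dots,A_n)$
\end{algorithmic}
\end{algorithm}

For the analysis, fix an agent $a$ and let $X$ be her final bundle. Also fix a set $F$, with $s(F)\le B_a$, that is contained in the final bundle of another agent or in the charity. For a good $h\notin X$, put
\[
X_h\coloneqq\{g\in X:\rho(g)\ge\rho(h)\},
\]
and call $h$ \emph{blocked} if $s(X_h)+s(h)>B_a$. Finally, define the \emph{surplus} of a set $S$ at price $r\ge0$ by
\[
\sigma_r(S)\coloneqq\sum_{g\in S}\max\{v(g)-r\,s(g),\,0\}.
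\]

\subsection{Structural Properties of Unblocked Goods}
The first lemma records all that we need about the choices made by the algorithm.

\begin{lemma}\label{lem:greedy}
If a good $h\notin X$ is not blocked, then some agent $b$ receives $h$, and just before she does, her bundle has value at most $v(X_h)$.
\end{lemma}
\begin{proof}
As long as $h$ is unallocated, agent $a$ is active and her bundle is contained in $X_h$. Indeed, this holds initially, and whenever $a$ is chosen while it holds, $h$ fits in her remaining budget. She therefore stays active and takes a good at least as dense as $h$, which belongs to $X_h$.

Consequently, the loop cannot stop while $h$ is unallocated, so some agent $b$ receives $h$. When $b$ is chosen in that iteration, $a$ is active, so the bundle of $b$ is worth at most that of $a$, and hence at most $v(X_h)$.
\end{proof}

The second lemma applies the first at a range of density thresholds and takes the average.

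\begin{lemma}\label{lem:average}
Let $r\ge 0$, and suppose that no good in $F$ of density greater than $r$ is blocked. Let $\mu$ be the largest value of a good in $F$ of density greater than $r$, with $\mu=0$ if there is none. Then $\sigma_r(X)\ge\sigma_r(F)-\mu$.
\end{lemma}
\begin{proof}
For a set $S$ and $t\in[0,1]$, write $S(t)\coloneqq\{g\in S: t\rho(g)>r\}$. We claim that
\begin{equation}\label{eq:threshold}
v(X(t))\ge v(F(t))-\mu .
\end{equation}
This is clear if $F(t)$ is empty. Otherwise, the goods of $F(t)$ have density greater than $r$ and so are not blocked. By Lemma~\ref{lem:greedy} they are not in the charity, so they all belong to one agent $b$. Let $h$ be the last of them that $b$ received. At that point she already held $F(t)-h$, so Lemma~\ref{lem:greedy} gives $v(F(t)-h)\le v(X_h)$. Since $X_h\subseteq X(t)$ and $v(h)\le\mu$, the claim follows.

A good $g\in S$ with $\rho(g)>r$ lies in $S(t)$ exactly when $r/\rho(g)<t\le1$, and the other goods never do. Hence
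\[
\int_0^1 v(S(t))\,dt=\sum_{g\in S:\ \rho(g)>r}v(g)\left(1-\frac{r}{\rho(g)}\right)=\sigma_r(S).
\]
Integrating \eqref{eq:threshold} over $[0,1]$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: $\DG$ achieves EF2}\label{sec:proof}
Each iteration allocates a good or deactivates an agent, and no budget is ever exceeded. There are thus at most $m+n$ iterations. Each uses $O(m+n)$ arithmetic operations on sums and ratios of input numbers, so the running time is polynomial.

If $F$ has no blocked good, then Lemma~\ref{lem:average} with $r=0$ reads $v(X)\ge v(F)-\mu$, and removing at most one good from $F$ suffices.

Otherwise, let $f$ be a densest blocked good in $F$, and apply Lemma~\ref{lem:average} with $r=\rho(f)$. By the definition of $X_f$, we get
\[
v(X_f)-r\,s(X_f)=\sigma_r(X)\ \ge\ \sigma_r(F)-\mu\ \ge\ v(F)-r\,s(F)-\mu .
\]
As $X_f\subseteq X$, this gives
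\begin{equation}\label{eq:key}
v(X)\ge v(F)-\mu-r\bigl(s(F)-s(X_f)\bigr).
\end{equation}
Since $f$ is blocked and $s(F)\le B_a$, we also have
\begin{equation}\label{eq:gap}
s(F)-s(X_f)<s(f).
\end{equation}
Combining \eqref{eq:key} and \eqref{eq:gap} with $r\,s(f)=v(f)$ yields
\begin{equation}\label{eq:final}
v(X)\ge v(F)-\mu-v(f).
\end{equation}
Here, $\mu$ is either zero or the value of a good in $F$ that is strictly denser than $f$, and hence different from $f$. So removing at most two goods from $F$ suffices. \qed

\subsection{Fair Division with Equal Densities, Sizes, or Values}
In each of the following cases, one of the two removals can be saved.

\begin{theorem}[\cite{BKSS23a}]\label{thm:special}
If all goods have the same density, or the same size, or the same value, then Algorithm~\ref{alg:greedy} returns an $\EFone$ allocation.
\end{theorem}
\begin{proof}
We use the notation of Section~\ref{sec:proof}. One removal suffices when $F$ has no blocked good, so assume that $f$ exists.

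\emph{Equal densities.} No good is denser than $f$. Thus $\mu=0$, and \eqref{eq:final} gives $v(X)\ge v(F-f)$.

\emph{Equal sizes.} The left side of \eqref{eq:gap} is an integer multiple of $s(f)$, so it is at most zero. Then \eqref{eq:key} gives $v(X)\ge v(F)-\mu$.

\emph{Equal values.} Let $\nu$ be the common value, which we may assume is positive. Then $r>0$, so \eqref{eq:final} is strict, and $v(X)>v(F)-2\nu$. Both sides are integer multiples of $\nu$, so $v(X)\ge v(F)-\nu$.
\end{proof}

\subsection{Tightness of the Analysis}
In general both removals are needed, as was shown in \cite{GLW21,BKSS23a}. For an example of the same kind, take two agents with budget $4$, and goods $g_1,g_2,g_3$ with sizes $1,2,3$ and values $5,4,5$. One agent takes $g_1$. The other takes $g_2$ and has no room for $g_3$, which goes to the first agent. The second agent can afford $\{g_1,g_3\}$, and each of these two goods is worth more than her bundle.

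\section{Conclusion and Future Work}
The $\EFtwo$ guarantee of $\DG$ is an average of up-to-one-good comparisons, together with the loss of one good that does not fit. It would be interesting to know whether a similar average simplifies the analysis for chores \cite{EIT24}, and whether it can guide the design of an $\EFone$ algorithm that is as simple as $\DG$.

\appendix
\section{$\EFtwo$ for Agent-Specific Sizes}\label{app:sizes}
Suppose that the values are still common, but each agent $a$ has her own sizes $s_a(g)>0$ and densities $\rho_a(g)\coloneqq v(g)/s_a(g)$. Her budget constraint and her $\EFk$ condition now refer to $s_a$. In Algorithm~\ref{alg:greedy}, the chosen agent uses her own sizes and densities.

\begin{theorem}[\cite{BKSS23a}]
With agent-specific sizes, Algorithm~\ref{alg:greedy} returns an $\EFtwo$ allocation in polynomial time.
\end{theorem}
\begin{proof}
Fix $a$, and read $s$ as $s_a$ and $\rho$ as $\rho_a$ in the definitions of $F$, $X_h$, blocked goods, and $\sigma_r$, in Lemmas~\ref{lem:greedy} and~\ref{lem:average}, and in Section~\ref{sec:proof}. These arguments use only two facts about any other agent $b$: she keeps the goods she receives, and she receives a good only when her bundle has the smallest value among the active agents. Neither fact involves her sizes or the way she selects a good, so every step remains valid.
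\end{proof}

\end{document}
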